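\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15.2cm,textheight=23.2cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The Br\'ezis--Oswald principle without variational structure]
{The Br\'ezis--Oswald Principle for Quasilinear Operators without Variational Structure}
\author{Claude}
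\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Br\'ezis--Oswald theorem holds for
\[
-\dv\A(x,\nabla u)=f(x,u)
\]
in an arbitrary bounded domain, where $\A$ is a $(p-1)$-homogeneous field of
$p$-Laplace type that need not be a gradient. For every $p>1$ and measurable
coefficients, the spectral condition $\lambda_1(a_0)<0<\lambda_1(a_\infty)$
yields a positive solution. For $1<p\le2$ the rest of the theory holds as well:
the principal eigenvalue is simple and, under a monotonicity hypothesis on
$f(x,y)/y^{p-1}$, the spectral condition is necessary and the solution is unique.

For $p>2$ and smooth $\A$, each of these three statements holds for all data if
and only if $\A(x,\cdot)$ is a gradient for every $x$. Every other smooth
operator admits, in every domain, a logistic equation with a continuum of
positive solutions, although its resolvent is compact, order preserving and
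positivity improving.
\end{abstract}

\maketitle

\section{Introduction}

Br\'ezis and Oswald \cite{BO} proved that, when $f(x,y)/y$ is decreasing, the
Dirichlet problem for $-\Delta u=f(x,u)$ has at most one positive solution, and
that the signs of two principal eigenvalues decide whether it has one. Their
theorem has been extended along two lines. The first, begun by D\'iaz and Sa\'a
\cite{DS}, gives up linearity and keeps the variational structure. The second
keeps linearity and gives up the variational structure. On the second line,
Klimsiak \cite{Kl} recently showed that, for generators of positive semigroups,
a compact positivity-improving resolvent is enough.

In this paper we ask whether linearity and variational structure can be given
up at the same time. For operators of $p$-Laplace type the answer changes at
$p=2$. If $p\le2$, variational structure is not needed. If $p>2$, it is not
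needed for existence, but among smooth operators it is equivalent to uniqueness.

More precisely, let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open
set, let $1<p<\infty$, and put $Lu:=-\dv\A(x,\nabla u)$. We assume that $\A$ is
measurable in $x$ and that, for a.e.\ $x$, all $\xi\ne\eta$ and all $t\ge0$,
\begin{align}
\A(x,t\xi)&=t^{p-1}\A(x,\xi),\tag{A1}\\
(\A(x,\xi)-\A(x,\eta))\cdot(\xi-\eta)&\ge\Lambda^{-1}(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\tag{A2}\\
|\A(x,\xi)-\A(x,\eta)|&\le\Lambda(|\xi|+|\eta|)^{p-2}|\xi-\eta|.\tag{A3}
\end{align}
We call $\A$ \emph{variational} if $\A(x,\cdot)$ is a gradient for a.e.\ $x$.
We study positive solutions of
\begin{equation}\label{eq}
Lu=f(x,u)\quad\text{in }\Omega,\qquad u\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega),
\end{equation}
under the usual one-sided growth conditions (F1)--(F2) of Section~\ref{s:pre}.

\subsection{Main results}
We show that for each $a\in L^\infty(\Omega)$ there is exactly one number
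$\lambda_1(a)$ for which $L\varphi=(a+\lambda_1(a))\varphi^{p-1}$ has a positive
solution. Such a solution is called a principal eigenfunction. Set
\[
g(x,y):=\frac{f(x,y)}{y^{p-1}},\qquad
a_0:=\liminf_{y\to0^+}g(\cdot,y),\qquad a_\infty:=\limsup_{y\to\infty}g(\cdot,y).
\]
As in \cite{Kl}, we let $\lambda_1(a_0):=\inf_k\lambda_1(a_0\wedge k)$ and
$\lambda_1(a_\infty):=\sup_k\lambda_1(a_\infty\vee(-k))$. The spectral condition is
\begin{equation}\label{spec}
\lambda_1(a_0)<0<\lambda_1(a_\infty).
\end{equation}

Necessity and uniqueness are considered under hypotheses (M1)--(M2) of
Section~\ref{s:pre}. The first is the monotonicity of $g(x,\cdot)$. The second
holds whenever $a_0$ is bounded, and also allows terms $y^q$ with $0\le q<p-1$.
Consider the following properties of $L$.
\begin{itemize}
\item[(U)] For every $f$ satisfying (M1)--(M2), problem \eqref{eq} has at most one positive solution.
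\item[(N)] For every such $f$, the existence of a positive solution implies \eqref{spec}.
\item[(S)] For every $a\in L^\infty(\Omega)$, all principal eigenfunctions are proportional.
\end{itemize}

\medskip
\noindent\textbf{Main theorem.}
\emph{Assume \textup{(A1)--(A3)} and \textup{(F1)--(F2)}.}
\begin{enumerate}
\item[(a)] \emph{For every $p>1$, condition \eqref{spec} implies that \eqref{eq} has a positive solution.}
\item[(b)] \emph{If $1<p\le2$, or if $\A$ is variational, then \textup{(U)}, \textup{(N)} and \textup{(S)} hold.}
\item[(c)] \emph{Let $p>2$. Suppose that $\A$ is $C^\infty$ on $B\times(\R^n\setminus\{0\})$ for some ball
$B\subset\Omega$, and that $\A(x,\cdot)$ is not a gradient for some $x\in B$. Then
\textup{(U)}, \textup{(N)} and \textup{(S)} all fail. Moreover, there are bounded continuous
functions $a_0$ and $b$, with $b>0$ except at one point, such that
\[
Lu=a_0(x)u^{p-1}-b(x)u^p
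\]
satisfies \eqref{spec} and has a continuum of positive solutions.}
\end{enumerate}

\medskip
Thus, for $\A\in C^\infty(\Omega\times(\R^n\setminus\{0\}))$,
\[
\textup{(U)}\iff\textup{(N)}\iff\textup{(S)}\iff p\le2\ \text{ or }\ \A\text{ is variational}.
\]
The dichotomy is already present for constant coefficients. In the plane, let
$\xi^\perp=(-\xi_2,\xi_1)$ and
\[
\A(\xi)=|\xi|^{p-2}(\xi+\kappa\xi^\perp),\qquad \kappa^2(p-2)^2<4(p-1).
\]
For $p>2$, the three properties hold only when $\kappa=0$. So an arbitrarily
small rotation of the flux of the $p$-Laplacian destroys the D\'iaz--Sa\'a theorem.

The potentials in (c) are constructed from $\A$. We make no claim about
simplicity for a prescribed potential, such as $a=0$, when $p>2$ and $\A$ is not
variational.

\subsection{Related literature}
For the $p$-Laplacian, uniqueness and simplicity go back to \cite{An,DS,Li}.
Their proofs rest on a convexity property of the energy, which can be expressed
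as Picone's inequality \cite{AH}. General homogeneous energies are treated in
\cite{HPR,KLP,Mo}. The variational case of (b) is essentially contained in these
works, and we include its short proof for completeness.

For linear nonsymmetric operators we refer to \cite{BNV} and \cite{Kl}. The
latter covers semigroups far more general than the linear operators considered
here. Remark~\ref{r:lin} shows that the boundedness of $a_0$ cannot be dropped
from its uniqueness theorem.

The results known to us for non-variational operators with the degeneracy of
the $p$-Laplacian use regularity of the operator and of the boundary.
Garc\'ia-Meli\'an, Sabina de Lis and Tak\'a\v c \cite{GST} proved simplicity for
the $p$-Laplacian with a convection term and no potential; see also \cite{Er}.
Birindelli and Demengel \cite{BD} obtained simplicity results for singular fully
nonlinear operators. The substitution $u=e^U$ connects our problem with
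comparison principles for equations with gradient terms, for which sufficient
conditions are given in \cite{LPR}. We have not found the non-variational case
of (b), or any converse such as (c), in the literature.

\subsection{Proof strategy}
For (b) we compare two solutions $u,v$ through the multiples $tu$. A maximum
principle on sets of small measure shows that $v/u$ is bounded and attains its
supremum on a set of positive measure. A logarithmic estimate, which absorbs the
defect in Picone's inequality, then shows that $v/u$ is constant. The use of
small sets follows \cite{BNV}, their effectiveness for $p\le2$ was observed by
Damascelli \cite{Da}, and logarithmic estimates go back to Moser \cite{Ms}. Our
versions need no bound on the gradients and no regularity of $\partial\Omega$.

For (c) we construct a function $U$ that rises in infinitely many thin steps
around a point. Since $p>2$, the equation linearized at $U$ conducts well along
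the steps and poorly across the nearly flat layers between them. If $\A$ is not
a gradient, it also has a drift along each step. By shaping the level sets we
force the flux to travel along the steps, so that the drift reduces it slightly
at every second step and restores less than that at the others. The accumulated
effect gives a strict supersolution with an interior minimum. The correctors
used for this are in the spirit of periodic homogenization.

\subsection{Organization of the paper}
Section~\ref{s:pre} fixes the hypotheses and recalls standard facts.
Section~\ref{s:comp} proves the comparison theorem, and Section~\ref{s:eig}
constructs the principal eigenvalue. Section~\ref{s:bar} constructs the
supersolution just described. Parts (a) and (b) are proved in
Section~\ref{s:pos}, and part (c) in Section~\ref{s:neg}.

\section{Preliminaries}\label{s:pre}

\begin{hypothesis}
Throughout, $f:\Omega\times[0,\infty)\to\R$ is a Carath\'eodory function such that
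\begin{enumerate}
\item[(F1)] $f(x,y)\le C(1+y^{p-1})$ for some $C$;
\item[(F2)] for each $\delta>0$ there is $C_\delta$ with $f(x,y)\ge-C_\delta y^{p-1}$ for $0\le y\le\delta$.
\end{enumerate}
\end{hypothesis}

In particular, $a_0$ is bounded below and $a_\infty$ is bounded above. The
monotonicity hypotheses, assumed only where stated, are the following.
\begin{enumerate}
\item[(M1)] $g(x,\cdot)$ is non-increasing for a.e.\ $x$, and strictly decreasing for $x$ in a set of positive measure.
\item[(M2)] There are $K\ge0$ and $\vartheta>0$ such that $y\mapsto y^\vartheta(g(x,y)-K)^+$ is non-increasing for a.e.\ $x$.
\end{enumerate}
If (M1) holds and $a_0$ is bounded, then (M2) holds with $K=\|a_0\|_\infty$.
Both hold for $f=m(x)y^q+a(x)y^{p-1}-b(x)y^r$, where $0\le q<p-1<r$, the
coefficients are bounded, $m,b\ge0$ and $m+b\not\equiv0$.

We often omit $x$ from $\A(x,\xi)$, and write $\|\cdot\|$ for the norm of
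$L^p(\Omega)$. We use the following standard facts.
\begin{enumerate}
\item[(P1)] For $0\le c\in L^\infty$ and $h\in L^{p'}$, the equation $Lw+c|w|^{p-2}w=h$ has a unique
solution in $W^{1,p}_0$. The map $h\mapsto w$ is order preserving, continuous and compact.
This follows from the Minty--Browder theorem, (A2) and Rellich's theorem.
\item[(P2)] If $0\le u\in W_0^{1,p}$ and $Lu\le C(1+u^{p-1})$, then $u$ is bounded \cite{LU}.
\item[(P3)] If $0\le u\in W_0^{1,p}\cap L^\infty$, $u\not\equiv0$ and $Lu\ge-Cu^{p-1}$, then $u$ is
locally bounded away from zero in $\Omega$, by the weak Harnack inequality \cite{Tr}.
\item[(P4)] $\|\psi\|\le C|\{\psi\ne0\}|^{1/n}\|\nabla\psi\|$ for $\psi\in W^{1,p}_0$.
\end{enumerate}
By (P1)--(P3), the resolvent of $L$ is compact, order preserving and positivity
improving for every $p$. Our test functions are admissible because a function
in $W^{1,p}$ whose modulus is dominated by an element of $W^{1,p}_0$ belongs to
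$W^{1,p}_0$.

Let $\PP$ be the set of all $u$ as in (P3) with $Lu\in L^\infty$. It contains
every positive (that is, nonnegative and nontrivial) solution of \eqref{eq}.
For $u\in\PP$ put
\[
V_u:=Lu/u^{p-1}.
\]
This function is bounded below, and $V_{tu}=V_u$ for $t>0$.

\begin{lemma}\label{l:hardy}
There is $C=C(p,\Lambda)$ such that $\int V_u|\psi|^p\le C\|\nabla\psi\|^p$ for all
$u\in\PP$ and $\psi\in W_0^{1,p}\cap L^\infty$.
\end{lemma}
\begin{proof}
Test $Lu$ with $|\psi|^p(u+\delta)^{1-p}$ and put $X=|\psi||\nabla u|/(u+\delta)$. Then
\[
\int V_u\Big(\frac u{u+\delta}\Big)^{p-1}|\psi|^p
\le\int\big(p\Lambda X^{p-1}|\nabla\psi|-(p-1)\Lambda^{-1}X^p\big)\le C\|\nabla\psi\|^p.
\]
Let $\delta\to0$ and apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{l:sub}
If $\underline u\le\bar u$ belong to $\PP$, $L\underline u\le f(\cdot,\underline u)$ and
$L\bar u\ge f(\cdot,\bar u)$, then \eqref{eq} has a solution between $\underline u$ and $\bar u$.
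\end{lemma}
\begin{proof}
The function $\hat f(x,y)=f(x,(y\wedge\bar u(x))\vee\underline u(x))$ is bounded. By (P1) and
Schauder's theorem, $Lu=\hat f(\cdot,u)$ has a solution in $W_0^{1,p}$. Testing with
$(\underline u-u)^+$ and $(u-\bar u)^+$ and using (A2) gives $\underline u\le u\le\bar u$.
\end{proof}

\section{A comparison theorem without Picone's inequality}\label{s:comp}

Fix $u,v\in\PP$ and let $t^*:=\esssup v/u\in(0,\infty]$. For $0<t<t^*$ set
\[
E_t:=\{v>tu\},\qquad z:=(v-tu)^+,\qquad \zeta:=z/v,\qquad
\mathcal E:=\int_{E_t}(|\nabla v|+t|\nabla u|)^{p-2}|\nabla z|^2,
\]
where the integrand is zero if both gradients vanish. Note that $|E_t|>0$ and
$0\le\zeta\le1-t/t^*$. Testing $Lv-L(tu)$ with $z$ gives
\begin{equation}\label{energy}
\Lambda^{-1}\mathcal E\le\int\big(V_v-(1-\zeta)^{p-1}V_u\big)\zeta v^p.
\end{equation}

\begin{lemma}\label{l:coer}
Let $p\le2$ and $\varphi:=v\zeta^{2/p}$. Then $\varphi\in W_0^{1,p}\cap L^\infty$ and
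$\|\nabla\varphi\|^p\le C(\mathcal E+\|\varphi\|^p)$, with $C$ independent of $t$.
\end{lemma}
\begin{proof}
Put $X=\int\zeta^2|\nabla v|^p$ and $Y=\int_{E_t}\zeta^{2-p}|\nabla z|^p$. We have $0\le\varphi\le z$ and,
on $E_t$,
\[
\nabla\varphi=(1-\tfrac2p)\zeta^{2/p}\nabla v+\tfrac2p\zeta^{2/p-1}\nabla z.
\]
Hence $\varphi\in W_0^{1,p}$ and $\|\nabla\varphi\|^p\le C(X+Y)$.

Test $Lv$ with $v\zeta^2$, whose gradient is $2\zeta\nabla z-\zeta^2\nabla v$. As $V_v$ is bounded below,
H\"older's inequality gives $X\le CX^{1/p'}Y^{1/p}+C\|\varphi\|^p$. Thus
$X\le CY+C\|\varphi\|^p$.

Let $0<\epsilon<1$. At each point of $E_t$, either $|\nabla z|\le\epsilon\zeta|\nabla v|$, or
\[
\zeta(|\nabla v|+t|\nabla u|)\le\zeta(2|\nabla v|+|\nabla z|)\le3|\nabla z|/\epsilon.
\]
Since $p\le2$, it follows that $Y\le\epsilon^pX+(3/\epsilon)^{2-p}\mathcal E$. Taking $\epsilon$ small completes the proof.
\end{proof}

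We also need Picone's identity with its defect. Let $w=u+\delta$ with $\delta\ge0$,
and suppose that $\rho:=v/w$ is bounded. Put $\xi=\nabla v/v$ and $\eta=\nabla w/w$, so
that $\nabla\rho=\rho(\xi-\eta)$. Let $\Theta$ be Lipschitz, non-decreasing and zero on $[0,1]$.
Test $Lv$ with $v\Theta(\rho)$, test $Lu$ with $w\rho^p\Theta(\rho)$, and subtract. This gives
\begin{equation}\label{picone}
\int v^p\Big[\rho\Theta'(\rho)(\A(\xi)-\A(\eta))\cdot(\xi-\eta)+\Theta(\rho)\Pi\Big]
=\int\Big(V_v-\big(\tfrac uw\big)^{p-1}V_u\Big)v^p\Theta(\rho),
\end{equation}
where $\Pi:=\A(\xi)\cdot\xi-\A(\eta)\cdot\eta-p\A(\eta)\cdot(\xi-\eta)$. If $\A$ is variational,
it is the gradient of the convex function $\A(\xi)\cdot\xi/p$, and so $\Pi\ge0$. In general,
(A3) gives
\begin{equation}\label{defect}
|\Pi|\le C(|\xi|+|\eta|)^{p-1}|\xi-\eta|.
\end{equation}

\begin{theorem}\label{t:comp}
Assume that $p\le2$ or that $\A$ is variational. Let $g(x,y)$ be non-increasing in $y$ and
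satisfy \textup{(M2)}. If $u,v\in\PP$ satisfy $V_v\le g(\cdot,v)$ and $V_u\ge g(\cdot,u)$, then either
$v\le u$, or $v=tu$ for a constant $t>1$.
\end{theorem}
\begin{proof}
Assume that $t^*>1$, and note that $V_v\le V_u$ on $\{v>u\}$.

If $\A$ is variational, use \eqref{picone} with $\delta>0$ and $\Theta(\rho)=(1-1/\rho)^+$. The right-hand
side is at most $\int v|Lv|(1-(u/w)^{p-1})$, which tends to $0$ with $\delta$. By Fatou's lemma,
$\nabla(v/u)=0$ a.e.\ on $\{v>u\}$. Hence $(v/u)\vee1$ is constant, as required. From now on let $p\le2$.

\smallskip
\textbf{Step 1. The supremum $t^*$ is finite and is attained on a set of positive measure.}
Let $1<t<t^*$ and write $g=(g\wedge K)+g_1$ with $g_1=(g-K)^+$. On $E_t$ we have
$g_1(\cdot,v)\le t^{-\vartheta}g_1(\cdot,u)$ by (M2). Since $(1-\zeta)^{p-1}\ge1-\zeta$,
\begin{equation}\label{bracket}
V_v-(1-\zeta)^{p-1}V_u\le K\zeta+(t^{-\vartheta}-1+\zeta)\,g_1(\cdot,u)\quad\text{on }E_t.
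\end{equation}

Suppose that $t^*=\infty$. We have $t^{-\vartheta}-1+\zeta\le t^{-\vartheta}\zeta$ and
$g_1(\cdot,u)\le V_u^+\le V_u+C$. By \eqref{energy}, \eqref{bracket} and Lemmas~\ref{l:hardy} and~\ref{l:coer},
\[
\|\nabla\varphi\|^p\le C\|\varphi\|^p+Ct^{-\vartheta}\|\nabla\varphi\|^p.
\]
By (P4), $|E_t|\ge c>0$ for all large $t$. This is impossible, because $v/u$ is finite a.e.

So $t^*<\infty$. For $t$ close to $t^*$ we have $\zeta\le1-t/t^*\le1-t^{-\vartheta}$, and the last term in
\eqref{bracket} is nonpositive. Again $\|\nabla\varphi\|\le C\|\varphi\|$ and $|E_t|\ge c$. Letting
$t\uparrow t^*$ gives $|\{v=t^*u\}|\ge c$.

\smallskip
\textbf{Step 2. The ratio is constant.} We may now take $\delta=0$ in \eqref{picone}. For $s>0$ and
$0\le\rho\le t^*$ choose
\[
\Theta(\rho)=\Big(\frac1{t^*+s-\rho}-\frac1{t^*+s-1}\Big)^+,\qquad\text{so that }\Theta^2\le\Theta'.
\]
The right-hand side of \eqref{picone} is nonpositive. Let $m=|\xi|+|\eta|$ and
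$I=\int v^p\Theta'(\rho)m^{p-2}|\xi-\eta|^2$. Since $vm\le|\nabla v|+t^*|\nabla u|$, the integrals $I$ and
$\int v^pm^p$ are finite. By (A2), \eqref{defect} and the Cauchy--Schwarz inequality,
$I\le CI^{1/2}(\int v^pm^p)^{1/2}$. Thus $I$ is bounded independently of $s$.

The function $w_s:=\log\big(1+(t^*-(\rho\vee1))/s\big)$ satisfies
$|\nabla w_s|^2=\rho^2\Theta'(\rho)|\xi-\eta|^2$. Since $p\le2$, we have
$|\nabla w_s|^p\le m^p+m^{p-2}|\nabla w_s|^2$. Hence $\int v^p|\nabla w_s|^p\le C$.

Let $D\Subset\Omega$ be a smooth connected open set meeting $\{\rho=t^*\}$ in a set of positive
measure. As $w_s=0$ on that set, Poincar\'e's inequality and (P3) show that $w_s$ is bounded in
$L^p(D)$. But $w_s\uparrow\infty$ on $\{\rho<t^*\}$ as $s\downarrow0$. So $\rho=t^*$ a.e.\ in $D$, and such sets
$D$ exhaust $\Omega$.
\end{proof}

\begin{corollary}\label{c:barta}
Let $u,v\in\PP$ with $V_v$ bounded.
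\begin{enumerate}
\item[(i)] If $p\le2$ or $\A$ is variational, and $V_v\le V_u$, then $v/u$ is constant.
\item[(ii)] For every $p>1$, there is no $\delta>0$ such that $V_v+\delta\le V_u$ a.e.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), apply Theorem~\ref{t:comp} to $u$ and a large multiple of $v$, with $g(x,y)=V_v(x)$.
This also gives (ii) for $p\le2$.

Let $p>2$ and suppose that $V_v+\delta\le V_u$. Then \eqref{energy} gives, for $0<t<t^*$,
\[
\Lambda^{-1}\|\nabla z\|^p\le\int(C\zeta-\delta)\zeta v^p\le C_\delta\|z\|^p,
\]
because the integrand is positive only where $\zeta>\delta/C$. By (P4), $|E_t|\ge c$, so
$t^*<\infty$. For $t$ close to $t^*$ the middle integral is negative, a contradiction.
\end{proof}

\section{The principal eigenvalue}\label{s:eig}

The existence of an eigenpair follows from the perturbation argument familiar
from nonlinear Krein--Rutman theory; compare \cite{Ma}.

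\begin{proposition}\label{p:eig}
Let $1<p<\infty$ and $a\in L^\infty$.
\begin{enumerate}
\item[(i)] There is exactly one $\lambda_1(a)\in\R$ such that $V_\varphi=a+\lambda_1(a)$ for some $\varphi\in\PP$.
It is non-increasing in $a$.
\item[(ii)] If $a_j\to a$ a.e.\ and $\sup_j\|a_j\|_\infty<\infty$, then $\lambda_1(a_j)\to\lambda_1(a)$.
\item[(iii)] If $\lambda_1(a)>0$, then $Lw\ge aw^{p-1}+1$ for some $w\in\PP$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $k=\|a\|_\infty$ and $0<\epsilon<1$. For $\varphi\ge0$ with $\|\varphi\|\le1$, let $T\varphi\ge0$ be the solution of
$Lw+(k-a)w^{p-1}=\varphi^{p-1}+\epsilon$. Since $T\varphi\ge T0\not\equiv0$, the map
$\varphi\mapsto T\varphi/\|T\varphi\|$ is continuous and compact. By Schauder's theorem it has a fixed
point $\varphi_\epsilon$. Then $\|\varphi_\epsilon\|=1$ and
\begin{equation}\label{eps}
L\varphi_\epsilon=(a-k+\mu_\epsilon)\varphi_\epsilon^{p-1}+\epsilon\mu_\epsilon
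\end{equation}
for some $\mu_\epsilon>0$. By (P2), $\varphi_\epsilon\in\PP$, and Lemma~\ref{l:hardy} bounds $\mu_\epsilon$. By
(P1), along a sequence $\epsilon\to0$ the pair $(\varphi_\epsilon,\mu_\epsilon-k)$ converges in
$W_0^{1,p}\times\R$ to an eigenpair. Its eigenfunction lies in $\PP$ by (P2). Uniqueness and
monotonicity follow from Corollary~\ref{c:barta}(ii). This proves (i).

If $\lambda_1(a)>0$, then $\mu_\epsilon>k$ for some $\epsilon$, and \eqref{eps} shows that a multiple of
$\varphi_\epsilon$ satisfies (iii).

In (ii), the numbers $\lambda_1(a_j)$ are bounded, by monotonicity. By (P1), every subsequence
of normalized eigenpairs has a further subsequence converging to an eigenpair for $a$.
Now apply (i).
\end{proof}

\section{Barriers at a critical point}\label{s:bar}

In this section $p>2$, the field $\A$ is smooth for $x$ near $0$ and $\xi\ne0$, and
$\A(0,\cdot)$ is not a gradient. Put
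\[
\NN U:=e^{(1-p)U}L(e^U)=-\dv\A(x,\nabla U)-(p-1)\A(x,\nabla U)\cdot\nabla U.
\]

\begin{proposition}\label{p:bar}
There are a ball $G$ centered at $0$, functions $U\in C^1(G)$ and $Z\in C^2(G)$ that are
smooth in $G\setminus\{0\}$, and a continuous function $\mathfrak m>0$ on $G\setminus\{0\}$ such that:
\begin{enumerate}
\item[(i)] $Z(0)=0$ and $Z>0$ in $G\setminus\{0\}$;
\item[(ii)] $\NN(U+sZ)(x)\to0$ as $x\to0$, uniformly for $|s|\le1$;
\item[(iii)] $s^{-1}\big(\NN(U+sZ)-\NN U\big)\ge\mathfrak m$ in $G\setminus\{0\}$ for $0<|s|\le1$.
\end{enumerate}
\end{proposition}

\subsection{A problem on the sphere}
Let $\Sp$ be the unit sphere and write $\langle k\rangle:=\int_\Sp k\,d\theta$. We denote by
$\nabla_\theta$ and $\dv_\theta$ the gradient and divergence on $\Sp$, and by $\pi$ the orthogonal
projection onto $T_\theta\Sp$.

Let $N$ be a matrix with positive definite symmetric part and let
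$\xi\notin T_\theta\Sp$. For $\tau\in T_\theta\Sp$ define
\begin{equation}\label{schur}
\alpha:=N\xi\cdot\xi,\qquad \tau':=\tau-\frac{N\tau\cdot\xi}{\alpha}\,\xi,\qquad
S\tau:=\pi N\tau',\qquad \beta:=\pi(N-N^T)\xi .
\end{equation}
Then
\begin{equation}\label{schur2}
N\tau'\cdot\xi=0,\qquad N\xi\cdot\tau'=\beta\cdot\tau,\qquad S\tau\cdot\tau=N\tau'\cdot\tau'.
\end{equation}
In particular, $S\tau\cdot\tau>0$ for $\tau\ne0$.

Let $\alpha_*,S_*,\beta_*$ be these quantities for $\xi=-\theta$ and $N=D_\xi\A(0,-\theta)$. This choice
is allowed by (A2). The vector $(N-N^T)\xi$ is orthogonal to $\xi$, so Euler's identity gives
\[
\beta_*(\theta)=\big[p\A(0,\xi)-\nabla_\xi(\A(0,\xi)\cdot\xi)\big]_{\xi=-\theta}.
\]
Since $\A(0,\cdot)$ is homogeneous and is not a gradient, $\beta_*\not\equiv0$.

Fix $\chi\in C^\infty([0,1])$ that vanishes outside $(\frac14,\frac34)$, is strictly increasing on
$[\frac14,\frac12]$, and satisfies $\chi(1-t)=\chi(t)$. Fix also $h\in C^\infty([0,1])$ with $h=0$ on
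$[0,\frac13]$, $h=1$ on $[\frac23,1]$ and $\int_0^1h=0$.

We call a smooth function $\ell>0$ on $[0,1]\times\Sp$ \emph{admissible} if $\partial_t\ell=0$ for
$t\notin[\frac13,\frac23]$ and $\int_0^1\ell\,dt\equiv1$. It will be the relative spacing of the level
sets of $U$. With $\kappa=(p-1)/(p-2)$, set
\[
S_\ell:=S_*\int_0^1\chi\,\ell^{3-p}dt,\qquad
B_\ell:=\beta_*\int_0^1\chi^\kappa\ell^{2-p}dt,\qquad
\alpha_\ell(t):=\frac{\alpha_*\ell(t,\cdot)^{1-p}}{\langle\alpha_*\ell(t,\cdot)^{1-p}\rangle}.
\]
By the Lax--Milgram theorem there is a unique $y_\ell$ with
\[
\dv_\theta(S_\ell\nabla_\theta y_\ell)=\alpha_\ell(1)-\alpha_\ell(0),\qquad\langle y_\ell\rangle=0 .
\]
Put $\Gamma_\ell:=\langle B_\ell\cdot\nabla_\theta y_\ell\rangle$.

\begin{lemma}\label{l:cell}
There is an admissible $\ell$ with $\Gamma_\ell\ne0$.
\end{lemma}
\begin{proof}
We first find an admissible $\ell^0$, equal to $1$ at $t=0$ and $t=1$, such that
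$y^0:=\dv_\theta B_{\ell^0}\not\equiv0$. If $\dv_\theta\beta_*\not\equiv0$, take $\ell^0=1$. Otherwise choose
$k\in C^\infty(\Sp)$ with $\beta_*\cdot\nabla_\theta k\not\equiv0$, and $h_0\in C_c^\infty(\frac13,\frac23)$ with
$\int h_0=0\ne\int\chi^\kappa h_0$. For $\ell^0=1+\delta h_0k$,
\[
\dv_\theta B_{\ell^0}=\delta(2-p)\Big(\int_0^1\chi^\kappa h_0\Big)\beta_*\cdot\nabla_\theta k+O(\delta^2),
\]
so a small $\delta\ne0$ works.

Let $e=\dv_\theta(S_{\ell^0}\nabla_\theta y^0)$. For small $\mu\ne0$ define $k_\mu$ by
$\alpha_*(1+k_\mu)^{1-p}=\alpha_*+\mu e$, and let $\ell=\ell^0+hk_\mu$. This function is admissible and
tends smoothly to $\ell^0$ as $\mu\to0$. Moreover,
$\alpha_\ell(1)-\alpha_\ell(0)=\mu e/\langle\alpha_*\rangle$. Hence $\langle\alpha_*\rangle y_\ell/\mu\to y^0$ in
$H^1(\Sp)$, and
\[
\langle\alpha_*\rangle\Gamma_\ell/\mu\longrightarrow\langle B_{\ell^0}\cdot\nabla_\theta y^0\rangle
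=-\langle(y^0)^2\rangle\ne0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p:bar}}
Fix $\ell$ as in Lemma~\ref{l:cell}, and choose $\nu\in\{\frac12,2\}$ so that
\begin{equation}\label{sign}
(1-\nu)\Gamma_\ell<0.
\end{equation}
Since $p>2$, we can fix $\gamma$ and $\varepsilon$ with
\begin{equation}\label{exp}
0<\varepsilon<\gamma<1,\qquad \gamma(p-1)>1+p\varepsilon.
\end{equation}
Below, $t$ and the integer $j$ are large, and $I_j:=[j,j+1]$.

\smallskip
\textbf{Step 1. The function $U$.} Extend $\ell$ to be even and $2$-periodic in $t$. Then
$\eta(t,\theta):=\int_0^t(\ell-1)\,dt$ is smooth and periodic in $t$. The formula
\[
x=(t+\eta(t,\theta))^{-\varepsilon}\,\theta
\]
defines coordinates $(t,\theta)$ in a punctured neighborhood of $0$, with $t\to\infty$ as $x\to0$.
Put $r:=\varepsilon/t$. A direct computation gives $dx=J\,dt\,d\theta$ with
\[
J=\frac{|x|^nr\ell}{1+\eta/t},\qquad\text{and}\qquad
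\xi:=r|x|\nabla t=-\frac{(1+\eta/t)\theta+r\nabla_\theta\eta}{\ell}.
\]

On $I_j$, let $\sigma_0(t)=\chi(t-j)$ if $j$ is even, and $\sigma_0(t)=\nu^{p-2}\chi(t-j)$ if $j$ is odd. Set
\[
\sigma:=\sigma_0+t^{-3},\qquad P:=\sigma^{1/(p-2)},\qquad\omega:=t^{-\gamma},\qquad
U:=-\int_t^\infty r\omega P\,dt .
\]
Then $\nabla U=\omega P\xi/|x|=O(t^{\varepsilon-\gamma})$, so $U$ is $C^1$ across $0$. Moreover,
\[
\A(x,\nabla U)=(\omega/|x|)^{p-1}\sigma^\kappa\A(x,\xi).
\]
Since $\kappa>1$, the function $\sigma^\kappa$ has a bounded derivative. Also
$|\nabla t|\le Ct^{1+\varepsilon}$. Hence, by \eqref{exp},
\begin{equation}\label{NU}
\NN U=O(t^{1+p\varepsilon-\gamma(p-1)})\longrightarrow0.
\end{equation}

\smallskip
\textbf{Step 2. The linearized operator.} The derivative of $\NN$ at $U$ is $-\MM$, where
\[
\MM Z=\dv(M\nabla Z)+M\nabla U\cdot\nabla Z+(p-1)M\nabla Z\cdot\nabla U,\qquad M=D_\xi\A(x,\nabla U).
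\]
Write $E_Z:=|x|\nabla Z=r^{-1}(\partial_tZ)\xi+\nabla_\theta Z$, so that $E_U=\omega P\xi$. Put
\[
N:=\ell\,(1+\eta/t)^{-1-\varepsilon(n-p)}D_\xi\A(x,\xi),\qquad w:=t^{-\varepsilon(n-p)}\omega^{p-2}.
\]
Then $J\,M\nabla Z\cdot\nabla\psi=w\sigma r\,NE_Z\cdot E_\psi$ for all $Z$ and $\psi$.

Let $\alpha,S,\beta$ be given by \eqref{schur} for this pair $N,\xi$. Define the normal flux
\begin{equation}\label{flux}
q[Z]:=\sigma NE_Z\cdot\xi=\sigma\big(r^{-1}\alpha\,\partial_tZ+N\nabla_\theta Z\cdot\xi\big).
\end{equation}
With $q=q[Z]$ we have $E_Z=q\xi/(\sigma\alpha)+(\nabla_\theta Z)'$. Integration by parts in $(t,\theta)$ and
\eqref{schur2} give
\begin{equation}\label{lin}
\begin{split}
\frac Jw\MM Z={}&\partial_tq+r\sigma\big(\dv_\theta(S\nabla_\theta Z)+\omega P\beta\cdot\nabla_\theta Z\big)\\
&+\Big(\frac{w'}w+pr\omega P\Big)q+r\dv_\theta\Big(\frac q\alpha\,\pi N\xi\Big).
\end{split}
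\end{equation}

The quantities $N$ and $\xi$ are smooth functions of
$(\theta,\ell,\eta/t,r\nabla_\theta\eta,t^{-\varepsilon})$. So all their derivatives in $(t,\theta)$ are bounded,
$\alpha$ is bounded away from zero, and the second line of \eqref{lin} is
$O(t^{-1})(|q|+|\nabla_\theta q|)$. Put $\hat\alpha:=\alpha/\langle\alpha\rangle$. For the same reason, in every
$C^k(\Sp)$,
\begin{gather}
\alpha-\ell^{1-p}\alpha_*\to0,\qquad S-\ell^{3-p}S_*\to0,\qquad\beta-\ell^{2-p}\beta_*\to0
\qquad\text{as }t\to\infty,\label{lim}\\
\partial_t\hat\alpha=O(1/t)\qquad\text{when }\operatorname{dist}(t,\mathbb Z)\le\tfrac13.\label{gap}
\end{gather}

\smallskip
\textbf{Step 3. The flux balance on $I_j$.} Choose cutoffs $\chi_0\in C_c^\infty(\frac14,\frac34)$ with
$\chi_0=1$ on $[\frac13,\frac23]$, and $\chi_1\in C_c^\infty(0,1)$ with $\chi_1=1$ on $[\frac14,\frac34]$. On $I_j$,
the functions $\chi_0,\chi_1,h$ are evaluated at $t-j$. Let $c\in(0,1]$ be a constant to be fixed
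below, and set
\[
e_j(t):=\exp\Big(c\int_j^t\omega\Big),\qquad
\mathcal K_ty:=\sigma_0\big(\dv_\theta(S\nabla_\theta y)+\omega P\beta\cdot\nabla_\theta y\big).
\]
We look for $y_j\in C^\infty(\Sp)$ with $\langle y_j\rangle=0$ and for $\mu_j\in\R$ such that
\begin{equation}\label{bal}
\int_{I_j}(\Psi_j-\mathcal K_ty_j)\,dt=0,\qquad\text{where }
\Psi_j:=\chi_0e_j\,\partial_t\big((1+\mu_jh)\hat\alpha\big).
\end{equation}
This equation has the form
\begin{equation}\label{bal2}
\dv_\theta(S_j\nabla_\theta y_j)+\omega(j)B_j\cdot\nabla_\theta y_j-\mu_j\tilde d_j=d_j,
\end{equation}
with $S_j=\int_{I_j}\sigma_0S\,dt$ and $B_j=\omega(j)^{-1}\int_{I_j}\sigma_0\omega P\beta\,dt$. By \eqref{gap},
\[
d_j=\hat\alpha(j+1)-\hat\alpha(j)+O\big(c\,\omega(j)+1/j\big),\qquad
\tilde d_j=\hat\alpha(j+1)+O(\omega(j))
\]
in every $C^k(\Sp)$, with constants independent of $c$.

Consider even $j$. By \eqref{lim}, $B_j\to B_\ell$ and $d_j\to\alpha_\ell(1)-\alpha_\ell(0)$, and the
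left-hand side of \eqref{bal2} converges in operator norm to
\[
(y,\mu)\longmapsto\dv_\theta(S_\ell\nabla_\theta y)-\mu\,\alpha_\ell(1).
\]
Since $\langle\alpha_\ell(1)\rangle=1$, Schauder theory shows that this is an isomorphism from
$\{y\in C^{k+2,1/2}:\langle y\rangle=0\}\times\R$ onto $C^{k,1/2}$, for every $k$. So \eqref{bal} is
solvable for large even $j$, and $(y_j,\mu_j)\to(y_\ell,0)$ with all derivatives.

For odd $j$, the limits of $S_j$, $B_j$, $d_j$, $\tilde d_j$ are $\nu^{p-2}S_\ell$, $\nu^{p-1}B_\ell$,
$\alpha_\ell(0)-\alpha_\ell(1)$, $\alpha_\ell(0)$. The same argument gives
$(y_j,\mu_j)\to(-\nu^{2-p}y_\ell,0)$.

Now integrate \eqref{bal2} over $\Sp$, using $\langle\hat\alpha\rangle=1$ and $1/j=o(\omega(j))$. We find
\begin{equation}\label{mu}
\frac{\mu_j}{\omega(j)}=O(c)+o(1)+
\begin{cases}\Gamma_\ell,&j\text{ even},\\-\nu\Gamma_\ell,&j\text{ odd}.\end{cases}
\end{equation}
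Starting from $\phi(j_0)=1$ with $j_0$ large, define
\[
\phi(t):=\phi(j)\,e_j(t)\,(1+\mu_jh)\qquad\text{on }I_j.
\]
This function is positive. It is smooth because $\phi'=c\omega\phi$ near the integers, and it satisfies
$\phi'=O(\omega\phi)$. By \eqref{mu},
\[
\log\phi(j+2)-\log\phi(j)=\omega(j)\big((1-\nu)\Gamma_\ell+O(c)+o(1)\big).
\]
In view of \eqref{sign}, we can fix $c>0$ so small that, for some $c'>0$,
\begin{equation}\label{decay}
\phi(t)\le C\exp(-c't^{1-\gamma}).
\end{equation}

\smallskip
\textbf{Step 4. The function $Z$.} On $I_j\times\Sp$ let
\[
Q_j(t):=\phi(j)\int_j^t(\Psi_j-\mathcal K_sy_j)\,ds.
\]
The integrand is $O(\sigma_0)$ in every $C^k(\Sp)$, and $\sigma_0$ is monotone on each half of $I_j$. By
\eqref{bal}, on the right half we may integrate from $j+1$ instead of $j$. Therefore
\begin{equation}\label{Q}
\|Q_j(t)\|_{C^k(\Sp)}\le C_k\,\phi(t)\sigma_0(t).
\end{equation}

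Let $Y_j$ be the solution on $I_j\times\Sp$ of
\[
q[Y_j]=Q_j,\qquad Y_j(j,\cdot)=\phi(j)y_j/r(j).
\]
By \eqref{flux}, this is the transport equation
\[
\partial_tY_j+\frac r\alpha N\nabla_\theta Y_j\cdot\xi=\frac{rQ_j}{\alpha\sigma}.
\]
In every $C^k(\Sp)$, its velocity is $O(1/t)$, its initial value is $O(t\phi)$, and by \eqref{Q} its
source is $O(\phi/t)$. Hence, in the same norms,
\begin{equation}\label{Y}
Y_j=O(t\phi),\qquad\partial_tY_j=O(\phi),\qquad rY_j=\phi(j)y_j+O(\phi/t).
\end{equation}

Define
\[
Z:=Z_0(t)+\chi_1Y_j\quad\text{on }I_j\times\Sp,\qquad
Z_0(t):=\int_t^\infty\frac{r\phi}{\sigma\langle\alpha\rangle}\,dt.
\]
This function is smooth, and by \eqref{flux} and \eqref{Q},
\[
q[Z]=-\phi\hat\alpha+Q_j+r^{-1}\sigma\alpha\chi_1'Y_j.
\]
The last term is supported where $\sigma=t^{-3}$. By \eqref{Y}, it is $O(\phi/t)$ together with its
first derivatives. In particular $|q|+|\nabla_\theta q|=O(\phi)$.

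Since $\sigma\chi_1=\sigma_0+O(t^{-3})$, formulas \eqref{lin} and \eqref{Y} yield
\begin{align*}
\frac Jw\MM Z&=-\partial_t(\phi\hat\alpha)+\partial_tQ_j+\phi(j)\mathcal K_ty_j+O(\phi/t)\\
&=-c\,\omega\phi\hat\alpha-(1-\chi_0)\phi(j)e_j\,\partial_t\big((1+\mu_jh)\hat\alpha\big)+O(\phi/t).
\end{align*}
Where $\chi_0\ne1$ we have $h'=0$, so the middle term is $O(\phi/t)$ by \eqref{gap}. As
$1/t=o(\omega)$, we conclude that, for large $t$ and some $c_1>0$,
\begin{equation}\label{strict}
\frac Jw\MM Z\le-c_1\omega\phi .
\end{equation}

\smallskip
\textbf{Step 5. Return to the nonlinear operator.} Recall that $\sigma\ge t^{-3}$. The definitions of
$U$ and $Z$, together with \eqref{strict}, therefore give an exponent $k$ such that, for large $t$,
\[
t^{-k}\le|\nabla U|\le1,\qquad|D^2U|\le t^k,\qquad|\nabla Z|+|D^2Z|\le t^k\phi,\qquad
-\MM Z\ge t^{-k}\phi .
\]
By \eqref{decay}, $Z$ extends to a $C^2$ function with $Z(0)=0$. Since $\MM Z<0$, the function $Z$ has
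no local minimum away from $0$. It is positive on the surfaces $\{t=j\}$, and hence between them.
This proves (i).

The expression $\NN U$ is a smooth function of $(x,\nabla U,D^2U)$ for $\nabla U\ne0$. By homogeneity,
its derivatives are bounded by powers of $|\nabla U|^{\pm1}$ and $1+|D^2U|$. Moreover,
$|\nabla Z|\le\frac12|\nabla U|$ for large $t$. Taylor's formula gives, for some $k'$ and all $|s|\le1$,
\[
|\NN(U+sZ)-\NN U+s\MM Z|\le s^2t^{k'}\phi^2,\qquad|\MM Z|\le t^{k'}\phi .
\]
By \eqref{NU} and \eqref{decay}, assertions (ii) and (iii) hold in a small ball, with
$\mathfrak m=\frac12t^{-k}\phi$.\qed

\section{Main result: existence, necessity and uniqueness}\label{s:pos}

\begin{proof}[Proof of part \textup{(a)}]
Choose $k$ with $\lambda_1(a_0\wedge k)<0<\lambda_1(a_\infty\vee(-k))$, and put
\[
\underline a_j:=k\wedge\inf_{0<y\le1/j}g(\cdot,y),\qquad
\bar a_j:=(-k)\vee\sup_{y\ge j}g(\cdot,y).
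\]
These functions are uniformly bounded and converge a.e.\ to $a_0\wedge k$ and $a_\infty\vee(-k)$.
By Proposition~\ref{p:eig}(ii), we can fix $j$ with
$\lambda_1(\underline a_j)<0<\lambda_1(\bar a_j)$.

By (F1), $f(x,y)\le\bar a_j(x)y^{p-1}+C$ for some $C\ge1$. Proposition~\ref{p:eig}(iii) and scaling give
$\bar u\in\PP$ with
\[
L\bar u\ge\bar a_j\bar u^{p-1}+C\ge f(\cdot,\bar u).
\]
Let $\underline u$ be a principal eigenfunction for $\underline a_j$, scaled so that $\underline u\le1/j$ and
$L\underline u+k\underline u^{p-1}\le1$. Then $L\underline u\le f(\cdot,\underline u)$. Since
$L\bar u+k\bar u^{p-1}\ge1$, (P1) gives $\underline u\le\bar u$. Lemma~\ref{l:sub} now provides a solution.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Property (S) follows from Corollary~\ref{c:barta}(i).

For (U), let $u$ and $v$ be positive solutions. If $v=tu$ with $t>1$, then
$g(\cdot,tu)=V_v=V_u=g(\cdot,u)$ a.e., contrary to (M1). So $v\le u$ by Theorem~\ref{t:comp}, and
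by symmetry $u=v$.

For (N), let $u$ be a positive solution. By (M1), $a_\infty\le V_u\le a_0$, and both inequalities are
strict on a set of positive measure.

Choose $k$ with $V_u\ge1-k$, and let $\varphi$ be a principal eigenfunction for $a_\infty\vee(-k)$.
If $\lambda_1(a_\infty\vee(-k))\le0$, then $V_\varphi\le V_u$ and $V_\varphi\not\equiv V_u$. This contradicts
Corollary~\ref{c:barta}(i). Hence $\lambda_1(a_\infty)>0$.

Suppose that $a_0$ is bounded, and let $\varphi$ be a principal eigenfunction for $a_0$. If
$\lambda_1(a_0)\ge0$, then $V_u\le V_\varphi$ and $V_u\not\equiv V_\varphi$, which is again a contradiction.
If $a_0$ is unbounded, then (M2) forces $a_0=+\infty$ on a set of positive measure. By
Lemma~\ref{l:hardy},
\[
\lambda_1(a_0\wedge k)\|\psi\|^p\le C\|\nabla\psi\|^p-\int(a_0\wedge k)|\psi|^p,\qquad\psi\in C_c^\infty(\Omega).
\]
For suitable $\psi$ the right-hand side tends to $-\infty$ as $k\to\infty$. In both cases
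$\lambda_1(a_0)<0$.
\end{proof}

\begin{remark}\label{r:lin}
Hypothesis (M2) cannot be omitted, even for linear operators. In polar coordinates let
$\Omega=\{0<r<1,\ 0<\theta<\pi\}$ and $\A(x,\xi)=\xi-7\theta\,\xi^\perp$. Then
$Lu=-\Delta u+7r^{-1}\partial_ru$. The functions
\[
u=(r^3-r^4)\sin\theta,\qquad v=(r^2-r^5)\sin\theta
\]
satisfy $Lu=13r^{-2}u$, $Lv=11r^{-2}v$ and $v\ge3u$. So both solve \eqref{eq} with
\[
f(x,y)=\frac{143\,y}{r^2}\Big(11+2\,\frac{y-u(x)}{v(x)-u(x)}\Big)^{-1}.
\]
Here $0\le f\le72$, and $f(x,y)/y$ is strictly decreasing in $y$ for every $x$.
\end{remark}

\section{Main result: the degenerate non-variational case}\label{s:neg}

We now prove part (c). Shrinking $B$, we may assume that $\A(x,\cdot)$ is not a gradient for any
$x\in B$.

\smallskip
\textbf{Step 1. A function with two barriers.} Let $u_0\in\PP$ solve $Lu_0=h$, where
$0\le h\in C_c^\infty(B)$ and $h\not\equiv0$. By \cite{To}, $u_0\in C^{1,\alpha}_{\rm loc}(B)$. Since $u_0$ is not
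constant in $B$, there are disjoint balls $B_1,B_2\Subset B$ on which $\nabla u_0\ne0$. By Schauder
theory, $u_0$ is smooth in these balls.

Apply Proposition~\ref{p:bar} at the center $x_i$ of $B_i$ to obtain $U_i,Z_i,\mathfrak m_i$. Let
$G_i\Subset B_i$ be a ball centered at $x_i$ whose closure lies in the ball of that proposition.
Using cutoff functions, choose a positive function $u$ such that
\[
u=e^{U_i}\ \text{ in }G_i,\qquad u=u_0\ \text{ outside a compact subset of }B_1\cup B_2,
\]
and $u$ is smooth in $B_i\setminus\{x_i\}$.

Since $p>2$, the field $\A$ is $C^1$ on $B\times\R^n$. So $\A(x,\nabla u)$ is continuous in $B_i$ and
$C^1$ away from $x_i$, and its divergence tends to $0$ at $x_i$. A point is removable for the
divergence of a bounded field. Hence $u\in\PP$, and $a:=V_u$ is continuous with compact
support. In particular,
\[
\lambda_1(a)=0.
\]

Choose $z_0>0$ smaller than the minimum of $Z_i$ on $\partial G_i$ for $i=1,2$, and let
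\[
\psi(z):=\frac{((z_0-z)^+)^3}{3z_0^2}.
\]
For $z\ge0$ we have $\psi''\ge0$, $-1\le\psi'\le0$ and $\psi\le z_0|\psi'|$. Put $W_i:=\psi(Z_i)$ in $G_i$
and $W_i:=0$ elsewhere. Then $W_i\in C^2_c(G_i)$ and $0\le W_i\le W_i(x_i)=z_0/3$.

Fix $x\in G_i\setminus\{x_i\}$ and $|\tau|\le1$, and let $s=\tau\psi'(Z_i(x))$. The operator $\NN$ depends only
on first and second derivatives, and is affine in the latter. Thus, at $x$,
\[
\NN(U_i+\tau W_i)=\NN(U_i+sZ_i)
-\tau\psi''(Z_i)\,D_\xi\A(x,\nabla U_i+s\nabla Z_i)\nabla Z_i\cdot\nabla Z_i .
\]
By Proposition~\ref{p:bar}, the functions $v_\tau:=ue^{\tau W_1}$, $0\le\tau\le1$, and
$\bar v:=ue^{z_0/3-W_2}$ belong to $\PP$ and satisfy
\begin{equation}\label{subsup}
V_{v_\tau}\le a-\tau z_0^{-1}\mathfrak m_1W_1,\qquad V_{\bar v}\ge a,
\end{equation}
where $\mathfrak m_1W_1:=0$ outside $G_1$.

\smallskip
\textbf{Step 2. Failure of (S).} Since $W_1$ and $W_2$ have disjoint supports, $v_1\le\bar v$. By
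\eqref{subsup} and Lemma~\ref{l:sub}, the equation $Lv=av^{p-1}$ has a solution with
$v_1\le v\le\bar v$. The ratio $v/u$ tends to $e^{z_0/3}$ at $x_1$ and to $1$ at $x_2$. So $u$ and $v$ are
principal eigenfunctions for $a$ that are not proportional.

\smallskip
\textbf{Step 3. Failure of (N).} By \eqref{subsup}, the function $b:=(a-V_{v_1})/v_1$ is bounded,
nonnegative and nontrivial. The nonlinearity $f=ay^{p-1}-by^p$ satisfies (F1)--(F2) and
(M1)--(M2), and $v_1$ is a positive solution. However, $\lambda_1(a_0)=\lambda_1(a)=0$.

\smallskip
\textbf{Step 4. Failure of (U).} There is $C$ such that $0\le v_\tau-u\le C\tau W_1$ for $0\le\tau\le1$.
Choose a bounded continuous function $b$, positive in $\Omega\setminus\{x_1\}$, with
$b\le\mathfrak m_1/(Cz_0)$ in $G_1\setminus\{x_1\}$. Let
\[
a_0:=a+bu,\qquad f(x,y):=a_0(x)y^{p-1}-b(x)y^p .
\]
The function $a_0$ is bounded, and it is continuous because $u_0$ is locally H\"older continuous
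\cite{LU}. Conditions (F1)--(F2) and (M1)--(M2) hold.

We have $a_\infty=-\infty$ a.e., so $\lambda_1(a_\infty)=+\infty$. By Lemma~\ref{l:hardy}, taking $b$ large on
some ball disjoint from $\overline{G_1}$ ensures that $\lambda_1(a_0)<0$. Thus \eqref{spec} holds.

By \eqref{subsup} and the choice of $b$,
\[
V_{v_\tau}\le a-b(v_\tau-u)=g(\cdot,v_\tau),
\]
so $v_\tau$ is a subsolution. The function $e^{\tau z_0/3}u$ is a supersolution lying above $v_\tau$.
Lemma~\ref{l:sub} gives a solution $u_\tau$ between them, and $u_\tau/u$ tends to $e^{\tau z_0/3}$ at $x_1$.
Hence the positive solutions $u_\tau$, $0<\tau\le1$, are pairwise distinct. This completes the proof of
the main theorem.\qed

\end{document}
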